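\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\coker{\operatorname{coker}}
\def\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Universal Presentation of the Second Homology\\ of Graph Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the second homology of unordered configuration spaces of arbitrary graphs has a finite universal presentation. In particular, we give an explicit list of local relations which presents this homology, for any number of particles, in terms of product cycles, triple tori and two-particle cycles. For planar graphs we also list the relations between two-particle cycles, and so answer a question of An and Knudsen. For non-planar graphs we prove that finitely many types of two-particle relations suffice, but we do not list them. As a consequence, we characterise the graphs whose second homology is generated by product cycles. This completes a task set by Maci\k{a}\.zek and Sawicki.
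\end{abstract}

\section{Introduction}

Indistinguishable particles that move on a graph $\Gamma$ and never collide are described by the configuration space
\[
C_n(\Gamma):=\{x\subset\Gamma:\ |x|=n\}.
\]
Their wave functions are sections of vector bundles over this space \cite{LM,MS}, so its homology carries physical information. The first homology group classifies abelian statistics and is known for every graph \cite{KP,HKRS}. The second homology group consists of the cycles on which one evaluates the first Chern class of a bundle. It is much more complicated. For instance, An \cite{An} has recently found $3$-torsion in $H_2(C_3(K_{4,5}))$.

In order to treat all graphs at once, Maci\k{a}\.zek and Sawicki \cite{MS} posed the {\it universal presentation} problem. It asks for
\begin{itemize}
\item cycles on a few standard graphs whose copies generate the homology for every $\Gamma$ and $n$,
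\item relations on a few standard graphs whose copies imply all relations between these cycles.
\end{itemize}
They treated wheel graphs, $K_{3,3}$ and $K_{2,p}$. Their general theorem \cite[Section 5.7]{MS} concerns simple graphs with at most one vertex of degree greater than three, and states that $H_2(C_n(\Gamma))$ is then generated by products of $1$-cycles. They left open the characterisation of all graphs with this property.

Later work has mostly dealt with generators. An and Knudsen \cite{AK} proved that product cycles and triple tori generate the second homology when $\Gamma$ is planar, and that this can fail otherwise. They asked what the relations in degree two are \cite[Section 1.1]{AK}. For two particles, Barnett and Farber \cite{BF} found a basis in the planar case. Barnett \cite{Barnett} discovered an additional cycle on $K_{3,4}$, and van der Holst, Norine and Thomas \cite{HNT} showed that product cycles and such {\it quad cycles} always suffice. Relations between triple tori in certain complete bipartite graphs were determined in \cite{MS,An}.

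This paper is about the relations. We put no restriction on the degrees of vertices or on the number of particles, and obtain the following results.
\begin{itemize}
\item For every connected graph, five explicit families of relations, together with linearity, present $\bigoplus_nH_2(C_n(\Gamma))$ in terms of product cycles, triple tori and the group $H_2(C_2(\Gamma))$ (theorem \ref{thm:main}).
\item For planar graphs, the only relations in $H_2(C_2(\Gamma))$ are those of bilinearity (proposition \ref{prop:planar}). This gives a complete explicit answer to the question of An and Knudsen.
\item For arbitrary graphs, the relations in $H_2(C_2(\Gamma))$ come from finitely many graphs (theorem \ref{thm:finite}). Hence the second homology has a finite universal presentation on the class of all graphs (corollary \ref{cor:universal}).
\item We find a necessary and sufficient condition on $\Gamma$ for $H_2(C_n(\Gamma))$ to be generated by product cycles (theorem \ref{thm:products}). It also supplies a hypothesis which the theorem of \cite{MS} needs in the non-planar case (example \ref{ex:cubic}).
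\end{itemize}
The third result is the only one that is not explicit. Its proof uses the graph minor theorem and gives no bound on the size of the graphs involved.

The existing methods that we use are i) the reduced \'Swi\k{a}tkowski complex \cite{Sw,ADK1,ADK2}, ii) the description of two-particle cycles as the kernel of an intersection form \cite{BF}, iii) the study of such cycles by contracting an edge \cite{HNT}, iv) leading-term arguments in the style of Sam and Snowden \cite{SS}. The idea of deriving finiteness for graph configuration spaces from graph minor theory goes back to \cite{MPR,KR}. We do not assume the categorical conjectures considered there. Our main new tool is a comparison of the \'Swi\k{a}tkowski complex with a Koszul complex, carried out one vertex at a time.

\section{Configuration spaces of graphs}

Homology has integer coefficients and graphs are finite. Unless stated otherwise, $\Gamma$ is connected, has at least one edge, and has been subdivided so as to be simple. Its set of edges is $E$. A {\it circuit} is a subgraph homeomorphic to a circle, and the {\it rank} of a graph is its first Betti number. The graph $\Theta_p$ has two vertices joined by $p$ edges. When we call a subgraph a $\Theta_p$ or a $K_4$, we allow it to be subdivided.

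\subsection{The discrete model}

For a vertex $v$, let $U_v$ be the lattice of integer combinations of half-edges at $v$ whose coefficients add up to zero. Put
\[
L:=\bigoplus_vU_v,\qquad L_v:=\bigoplus_{w\neq v}U_w,
\]
and write $l^v$ for the component of $l\in L$ in $U_v$. Sending each half-edge to its edge defines a map $\partial:L\to\ZZ^E$. Its kernel $Z=Z(\Gamma)$ is the lattice of $1$-cycles of $\Gamma$. The $1$-cycles that avoid $v$ form the direct summand $Z_v:=Z\cap L_v$.

The map $\partial$ extends to a $\ZZ[E]$-linear graded derivation of the Koszul complex
\[
K:=\ZZ[E]\otimes\Lambda L.
\]
The homological degree is the exterior degree. There is a second grading, the {\it weight}, in which edges and elements of $L$ have weight one. The reduced \'Swi\k{a}tkowski complex $S\subset K$ is spanned by the monomials with at most one factor from each $U_v$.

\begin{theorem}[\cite{Sw,ADK1,ADK2}]
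The part of $H_d(S)$ of weight $n$ is naturally isomorphic to $H_d(C_n(\Gamma))$. Multiplication by $e\in E$ corresponds to adding a particle on the edge $e$.
\end{theorem}

For $k\in K$, we denote by $k_v$ the component of $k$ which has degree exactly two in $U_v$. Writing $k_v=\sum_ia_i\wedge k_i$ with $a_i\in\Lambda^2U_v$, we put
\[
\sigma_v(k):=\sum_i\partial a_i\wedge k_i.
\]

\subsection{$O$-cycles, $Y$-cycles and quad cycles}

An {\it $O$-cycle} is an oriented circuit, viewed as an element of $Z$. Three half-edges at $v$ define a {\it star} $a=(h_2-h_1)\wedge(h_3-h_1)$, and $\partial a$ is the corresponding {\it $Y$-cycle}. The stars span $\Lambda^2U_v$. A {\it product cycle} of degree two is a monomial in $E$ multiplied by one of the following: two disjoint $O$-cycles, a $Y$-cycle at $v$ and an $O$-cycle that avoids $v$, or two $Y$-cycles at different vertices.

In weight two, the $2$-cycles of $K$ form the lattice $\Lambda^2Z$. Therefore
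\[
W(\Gamma):=H_2(C_2(\Gamma))=\ker\Big(\pi:\Lambda^2Z\to\bigoplus_v\Lambda^2U_v\Big),\qquad \pi(\xi):=(\xi_v)_v.
\]
After orienting the edges, we can view $\xi\in\Lambda^2Z$ as a skew-symmetric matrix $\xi(e,e')$ whose rows are $1$-cycles. It lies in $W(\Gamma)$ if and only if $\xi(e,e')=0$ whenever $e$ and $e'$ share a vertex. Such matrices are called skew-symmetric $2$-cycles in \cite{HNT}.

A {\it quad} consists of two copies of $\Theta_3$ and three disjoint links. The $i$th link is a path, possibly of length zero, from an interior point of the $i$th branch of the first copy to an interior point of the $i$th branch of the second. There are no other intersections. Pair up the two branch vertices of the first copy with those of the second. Let $p_i$ and $q_i$ be the paths that join the two pairs along the $i$th branches and the $i$th link, directed from the first copy to the second. The corresponding {\it quad cycle} is
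\[
(p_1-p_3)\wedge(q_1-q_2)-(p_1-p_2)\wedge(q_1-q_3)\in W(\Gamma).
\]
A quad is connected, non-planar and has rank six.

\begin{theorem}[{\cite[Theorem 1.2]{HNT}}]\label{thm:HNT}
For every graph, $W(\Gamma)$ is generated by $O\times O$-cycles and quad cycles.
\end{theorem}

\subsection{Subgraphs of small rank}

The {\it core} of a graph is the union of its circuits. A {\it $k$-core} is a subgraph $G$ of rank $k$ which equals its own core. An {\it orientation} of $G$ is a generator of $\Lambda^kZ(G)\subset\Lambda^kZ$.

\begin{lemma}\label{lem:cores}
For any graph, connected or not, $\Lambda^kZ$ is generated by the orientations of $k$-cores. Apart from reversal of orientation, all relations follow from those between $k$-cores that lie in a common $(k+1)$-core.
\end{lemma}
\begin{proof}
Fix a maximal forest $T$. The $k$-cores with exactly $k$ edges outside $T$ are the unions of $k$ fundamental circuits, so they give a basis of $\Lambda^kZ$. It suffices to reduce any other $k$-core $G$ to these by the permitted relations.

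The rank of $G\cup T$ exceeds $k$. Add edges of $T$ to $G$ until the resulting graph $G'$ has rank $k+1$. Choose a maximal forest of $G'$ that contains $G'\cap T$. The remaining edges $e_0,\dots,e_k$ lie in $G$ and not in $T$. The cores of the graphs $G'-e_i$ give a basis of $\Lambda^kZ(G')$, and each has fewer edges outside $T$ than $G$. We conclude by induction.
\end{proof}

For $k=1$, the lemma says that the only relation between circuits is the three-term relation in a $\Theta_3$.

We call $v$ a {\it feedback vertex} of a core $G$ if every circuit of $G$ passes through $v$. Then $Z(G)$ projects injectively to $U_v$. In particular, a feedback vertex of a $3$-core has degree at least four.

\begin{lemma}\label{lem:rank3}
A $3$-core has a feedback vertex, or contains two disjoint circuits, or is a $K_4$. If it has two feedback vertices, then it is a $\Theta_4$.
\end{lemma}
\begin{proof}
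Suppose that $G$ has no two disjoint circuits. Then $G$ is connected, so $\sum_v(\deg v-2)=4$, and any cut vertex is a feedback vertex. If there is no cut vertex, $G$ is homeomorphic to $K_4$, to $\Theta_4$, to a triangle with two doubled edges, or to a square with two opposite edges doubled. The second and third graphs have a feedback vertex, and the fourth has two disjoint circuits. Finally, two feedback vertices exhaust the sum above, and neither can carry a loop.
\end{proof}

\section{Calculation of the second homology group}

\subsection{Product cycles, triple tori and their relations}\label{sec:relations}

Four internally disjoint paths $p_1,\dots,p_4$ from $v$ to $w$ form a $\Theta_4$ with the orientation
\[
[p_1,p_2,p_3,p_4]:=(p_2-p_1)\wedge(p_3-p_1)\wedge(p_4-p_1).
\]
Applying $\sigma_v$ to it gives, up to sign, the triple torus or {\it $\Theta$-cycle} of \cite[Section 5.6]{MS}. We define a $\ZZ[E]$-module $P(\Gamma)$ with the following generators.
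\[
\begin{array}{l|l|c|l}
\text{symbol}&\text{data}&\text{weight}&\text{cycle in }S\\ \hline
\xi&\xi\in W(\Gamma)&2&\xi\\
a\cdot z&a\in\Lambda^2U_v,\ z\in Z_v&3&\partial a\wedge z\\
\theta_v(\xi)&\xi\text{ orients a }\Theta_4\text{ with branch vertices }v,w&3&\sigma_v(\xi)\\
a\cdot b&a\in\Lambda^2U_v,\ b\in\Lambda^2U_w,\ v\neq w&4&\partial a\wedge\partial b
\end{array}
\]
The first symbol is linear, and the two products are bilinear. We also impose the sign rules $a\cdot b=-b\cdot a$ and $\theta_v(-\xi)=\theta_w(\xi)=-\theta_v(\xi)$.

The remaining relations are easier to state with three abbreviations.
\begin{enumerate}
\item[i)] Let $A_v:=\Lambda^2Z\wedge Z_v\subset\Lambda^3Z$. For $\xi\in A_v$ we have $\xi_v=\sum_ia_i\wedge z_i$ with $z_i\in Z_v$, and we put $\theta_v(\xi):=\sum_ia_i\cdot z_i$. This is linear in $\xi$. It covers the orientations of all $3$-cores of which $v$ is not a feedback vertex.
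\item[ii)] If $\xi$ orients a $3$-core whose only feedback vertex is $v$, we put $\theta_v(\xi):=-\sum_{w\neq v}\theta_w(\xi)$.
\item[iii)] If the component of $\eta\in\Lambda^4L$ in $\Lambda^2U_v\wedge\Lambda^2U_w$ is $\sum_ia_i\wedge b_i$, we put $\eta_{vw}:=\sum_ia_i\cdot b_i$. Note that $\eta_{wv}=-\eta_{vw}$.
\end{enumerate}
By lemma \ref{lem:rank3}, $\theta_v(\xi)$ is now defined for every vertex and every oriented $3$-core. The relations of $P(\Gamma)$ are as follows.

\begin{enumerate}
\item[(R1)] {\bf Four half-edges.} For $t\in\Lambda^3U_v$, we have $(\partial t)\cdot z=0$ and $(\partial t)\cdot b=0$.

\item[(R2)] {\bf Moving a free particle across a vertex $x$.} For $\gamma\in U_x$ and symbols as in the table,
\begin{align}
(\partial\gamma)\,(a\cdot b)&=0&&\text{if }x\neq v,w,\tag{R2a}\\
(\partial\gamma)\,(a\cdot z)&=a\cdot(\gamma\wedge z^x)&&\text{if }x\neq v,\tag{R2b}\\
(\partial\gamma)\,\xi&=\textstyle\sum_ia_i\cdot z_i&&\text{where }(\gamma\wedge\xi)_x=\textstyle\sum_ia_i\wedge z_i,\tag{R2c}\\
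(\partial\gamma)\,\theta_v(\xi)&=\textstyle\sum_{y\neq v}(\gamma\wedge\xi)_{vy}.\tag{R2d}
\end{align}
In (R2c) one can take $z_i\in Z_x$, because contracting $\xi\in W(\Gamma)$ with a functional on $U_x$ gives an element of $Z_x$.

\item[(R3)] {\bf $K_4$ and the doubled triangle.} We have $\sum_v\theta_v(\xi)=0$ if $\xi$ orients a $K_4$. The same holds for $\xi=z_1\wedge z_2\wedge z_3$, where $z_1,z_2,z_3$ are the digons of a subdivided triangle with all three edges doubled.

\item[(R4)] {\bf Graph $\Theta_5$.} For five internally disjoint paths from $v$ to $w$,
\[
\sum_{i=1}^5(-1)^i\,\theta_v([p_1,\dots,\widehat{p_i},\dots,p_5])=0.
\]

\item[(R5)] {\bf Graph $\Theta_4$ with an ear.} An {\it ear} of a subgraph is a path that meets it exactly in its two distinct ends. Take a $\Theta_4$ with paths $p_1,\dots,p_4$ from $v$ to $w$, and an ear that starts in the interior of $p_4$. Suppose that it ends at $w$, or further along $p_4$, or in the interior of another path. Let $p_4'$ follow $p_4$, then the ear, and then continue to $w$. If $a$ is the star of $p_1,p_2,p_3$ at $v$, then
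\[
\theta_v([p_1,p_2,p_3,p_4'])-\theta_v([p_1,p_2,p_3,p_4])=a\cdot(p_4'-p_4).
\]
\end{enumerate}

Relations (R1), (R2a) and (R2b) are inherited from the first homology \cite{HKRS,ADK1}. Relation (R4), a special case of (R2d) and the relation in $K_4$ appear in \cite{MS}. The point of the following theorem is that the list is complete.

\begin{theorem}\label{thm:main}
For every connected graph $\Gamma$, sending each symbol to its cycle defines an isomorphism of $\ZZ[E]$-modules
\[
\rho:\ P(\Gamma)\longrightarrow\bigoplus_nH_2(C_n(\Gamma)).
\]
\end{theorem}

\begin{example}
{\bf The doubled triangle.} Let $z_i$ be the digon that avoids the vertex $v_i$. This graph contains no $K_4$, no $\Theta_4$, no quad and no two disjoint circuits. In weight three there are nine generators $a\cdot z_i$ after bilinearity has been used, and the only relation is
\[
(z_2^{v_1}\wedge z_3^{v_1})\cdot z_1+(z_3^{v_2}\wedge z_1^{v_2})\cdot z_2+(z_1^{v_3}\wedge z_2^{v_3})\cdot z_3=0.
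\]
Hence $H_2(C_3(\Gamma))=\ZZ^8$, and this relation cannot be dropped from the list.
\end{example}

The proof of theorem \ref{thm:main} has three steps. We first check the relations. Next, we show that they force $\theta_v$ to be linear on all of $\Lambda^3Z$. Finally, we use this to construct the inverse of $\rho$ on the two layers of a filtration.

\begin{lemma}\label{lem:valid}
The map $\rho$ is well defined, and $\rho(\theta_v(\xi))=[\sigma_v(\xi)]$ whenever $\theta_v(\xi)$ has been defined.
\end{lemma}
\begin{proof}
Let $\xi\in\Lambda^3Z$, and let $\xi'$ be its part of degree at least two in $U_v$. Then $\partial\xi'=\sigma_v(\xi)+(\partial\xi)_v=\sigma_v(\xi)$, so $\sigma_v(\xi)$ is a cycle of $S$. Subtracting from $\xi$ these parts for all $v$ leaves a chain of $S$, whose boundary is $-\sum_v\sigma_v(\xi)$. Thus $\sum_v[\sigma_v(\xi)]=0$. This gives the second claim and (R3). Relations (R4) and (R5) follow from the linearity of $\sigma_v$, and (R1) follows from $\partial^2=0$.

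For (R2a), (R2b) and (R2c), the left-hand sides are represented by the boundaries in $K$ of $\gamma\wedge\partial a\wedge\partial b$, $\gamma\wedge\partial a\wedge z$ and $\gamma\wedge\xi$. Discarding the terms of these chains that lie in $S$ gives the right-hand sides. For (R2d), write $(\gamma\wedge\xi)_v=\sum_ia_i\wedge k_i$. Since $\partial^2=0$,
\[
(\partial\gamma)\,\sigma_v(\xi)=\sigma_v(\partial(\gamma\wedge\xi))=\sum_i\partial a_i\wedge\partial k_i.
\]
The terms of $k_i$ that involve two different vertices contribute boundaries of $S$. The other terms give the right-hand side.
\end{proof}

\subsection{Extending the $\Theta$-cycles by linearity}

All identities in this subsection are meant in $P(\Gamma)$.

\begin{lemma}\label{lem:linear}
For every vertex $v$, the values defined above extend to a linear map $\theta_v:\Lambda^3Z\to P(\Gamma)$. These maps satisfy
\begin{equation}\label{eq:sum}
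\sum_v\theta_v(\xi)=0.
\end{equation}
\end{lemma}
\begin{proof}
We start by proving (\ref{eq:sum}) when $\xi$ orients a $3$-core $G$, using lemma \ref{lem:rank3}. If $G$ has a feedback vertex, it holds by ii) or by the sign rule. If $G$ is a $K_4$, it is (R3). If $G$ has disjoint circuits $z,z'$, then $\xi=\gamma\wedge z\wedge z'$ for some $\gamma\in Z$. Here $\xi_x=(\gamma^x\wedge z\wedge z')_x$, so (R2c) gives $\theta_x(\xi)=(\partial\gamma^x)(z\wedge z')$. The sum over $x$ vanishes because $\partial\gamma=0$.

By lemma \ref{lem:cores}, it is enough to prove linearity on the oriented $3$-cores inside one $4$-core $G$. The resulting map will agree with i) on all of $A_v$. Indeed, a spanning tree that contains a maximal forest of $\Gamma-v$ shows that $A_v$ is spanned by orientations of $3$-cores.

Let $F$ be the set of feedback vertices of $3$-cores in $G$. For $v\notin F$, linearity holds by i). By (\ref{eq:sum}), it is enough to prove it for all vertices of $F$ but one. Each vertex of $F$ has degree at least four in $G$, and $\sum_v(\deg v-2)\leq6$. So $|F|\leq3$, and there is nothing to prove if $|F|\leq1$. Three cases remain.

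\smallskip
{\it Case 1: $F=\{v_1,v_2,v_3\}$.} These vertices have degree four and all others have degree two. None of them carries a loop, since $Z(G)$ projects onto a lattice of rank three in each $U_{v_i}$. Hence $G$ is a doubled triangle. Let $z_i$ be the digon that avoids $v_i$, and let $\zeta=z_1\wedge z_2\wedge z_3$. The map $\theta_{v_1}$ is linear on $z_1\wedge\Lambda^2Z(G)$. Exactly two $3$-cores do not contain $z_1$. They have orientations $\xi$ and $\xi+\zeta$, both in $z_2\wedge z_3\wedge Z(G)$, and
\[
\Lambda^3Z(G)=\ZZ\xi\oplus\big(z_1\wedge\Lambda^2Z(G)\big).
\]
By ii) and (R3),
\[
\theta_{v_1}(\xi+\zeta)-\theta_{v_1}(\xi)=-\theta_{v_2}(\zeta)-\theta_{v_3}(\zeta)=\theta_{v_1}(\zeta).
\]
So $\theta_{v_1}$ is linear, and the other two vertices are symmetric.

\smallskip
{\it Case 2: $F=\{v,w\}$ and $G$ contains a $\Theta_4$.} Its branch vertices are $v$ and $w$. Let $\xi$ be its orientation. The graph $G$ arises by adding an ear, or a circuit that meets the $\Theta_4$ in at most one point. If an ear joins $v$ to $w$, then $G$ is a $\Theta_5$. Its five $3$-cores satisfy a single relation, which is respected by (R4).

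Otherwise we may assume that $v$ does not lie on the added ear or circuit. Then exactly one circuit $z$ of $G$ avoids $v$, and $\Lambda^3Z(G)=\ZZ\xi\oplus(z\wedge\Lambda^2Z(G))$. The map $\theta_v$ is linear on the second summand. If a circuit was added, the $\Theta_4$ is the only $3$-core that does not contain $z$. If an ear was added, every other such core is obtained by rerouting one path through the ear, and (R5) is the required equality.

\smallskip
{\it Case 3: $F=\{v,w\}$ and $G$ contains no $\Theta_4$.} By lemma \ref{lem:rank3}, no $3$-core has both $v$ and $w$ as feedback vertices. A $3$-core with feedback vertex $w$ therefore contains a circuit $c_v$ that avoids $v$. It is the only such circuit in $G$, because $v\in F$ forces $Z(G)\cap Z_v$ to have rank at most one. Define $c_w$ in the same way.

Every $3$-core contains $c_v$ or $c_w$. Applying this to the cores of the graphs $G-e$ shows that $c_v$ and $c_w$ have no common edge. They have at most one common vertex, as otherwise an arc of $c_w$ would create a second circuit that avoids $v$. Hence $Z(G)$ has a basis of fundamental circuits $c_v,c_w,z_3,z_4$. Consider the linear maps
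\[
\theta_v\ \text{ on }\ c_v\wedge\Lambda^2Z(G),\qquad -\sum_{x\neq v}\theta_x\ \text{ on }\ c_w\wedge\Lambda^2Z(G).
\]
Their domains span $\Lambda^3Z(G)$. The intersection of the domains is spanned by the orientations $c_v\wedge c_w\wedge z_j$, on which the maps agree by (\ref{eq:sum}). So they define one linear map. Again by (\ref{eq:sum}), it has the prescribed value on every $3$-core.
\end{proof}

\begin{lemma}\label{lem:move}
For all vertices $v$, all $\gamma\in L$ and all $\xi\in\Lambda^3Z$,
\begin{equation}\label{eq:move}
(\partial\gamma)\,\theta_v(\xi)=\sum_{w\neq v}(\gamma\wedge\xi)_{vw}.
\end{equation}
\end{lemma}
\begin{proof}
First let $\xi=z_1\wedge z_2\wedge z$ with $z\in Z_v$. Write $z_i=u_i+l_i$ with $u_i\in U_v$ and $l_i\in L_v$, so that $\theta_v(\xi)=(u_1\wedge u_2)\cdot z$. For $\gamma\in L_v$, the claim is (R2b). For $\gamma\in U_v$, apply (R1) to $\gamma\wedge u_1\wedge u_2$ and use $\partial u_i=-\partial l_i$. This gives
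\[
(\partial\gamma)\,\theta_v(\xi)=(\partial l_2)\,(\gamma\wedge u_1)\cdot z-(\partial l_1)\,(\gamma\wedge u_2)\cdot z.
\]
Now (R2b) yields the claim, because
\[
(\gamma\wedge\xi)_v=\gamma\wedge u_1\wedge l_2\wedge z-\gamma\wedge u_2\wedge l_1\wedge z.
\]
So (\ref{eq:move}) holds on $A_v$, for every $v$.

It remains to consider a $3$-core with feedback vertex $v$. For a $\Theta_4$, the claim is (R2d). Otherwise $\xi\in A_w$ for all $w\neq v$. Putting $\eta=\gamma\wedge\xi$ and using $\eta_{wx}=-\eta_{xw}$, we get
\[
(\partial\gamma)\,\theta_v(\xi)=-\sum_{w\neq v}\sum_{x\neq w}\eta_{wx}=\sum_{w\neq v}\eta_{vw}.\qedhere
\]
\end{proof}

\subsection{Completeness of the relations via the Koszul complex}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $R:=\Sym(\partial L)$ be the ring generated by the differences of edges. For any edge $e$ we have $\ZZ[E]=R[e]$. The complexes $K$ and $S$ and all our relations are defined over $R$. We therefore work over $R$, keeping the same notation, and extend scalars at the end. Now $K$ is the tensor product of $\Lambda Z$ with the Koszul resolution of $\ZZ$. Hence $H_d(K)=\Lambda^dZ$, concentrated in weight $d$.

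In weight two, $\rho$ is the identity of $W(\Gamma)$. Let $P_1$ and $M_1$ be the parts of $P(\Gamma)$ and $H_2(S)$ of weight at least three. By (R2c), $P_1$ is generated by the symbols of weights three and four. The exact sequence of the pair $(K,S)$ gives
\[
M_1\cong\coker\big(\Lambda^3Z\to H_3(K/S)\big).
\]

Let $Q_v$ be the quotient of $K$ by the monomials of degree at most one in $U_v$. Let $Q_{vw}$ be the quotient by the monomials of degree at most one in $U_v$ or in $U_w$. Fix an order on the vertices. A monomial of degree at most five has degree at least two at no more than two vertices. So the sequence
\[
0\to K/S\to\bigoplus_vQ_v\to\bigoplus_{v<w}Q_{vw}\to0,
\]
whose last map takes differences, is exact in degrees at most five. The complexes $Q_{vw}$ start in degree four, and we obtain the exact sequence
\begin{equation}\label{eq:exact}
\bigoplus_vH_4(Q_v)\xrightarrow{\ \beta\ }\bigoplus_{v<w}H_4(Q_{vw})\to H_3(K/S)\to\bigoplus_vH_3(Q_v)\to0.
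\end{equation}
The second term has weight at least four, whereas $\Lambda^3Z$ has weight three. Thus $M_1$ has a submodule $M_2$ with
\[
M_2\cong\coker\beta,\qquad M_1/M_2\cong\coker\Big(\Lambda^3Z\to\bigoplus_vH_3(Q_v)\Big).
\]
Following the connecting maps, $a\wedge b\in Q_{vw}$ corresponds to $[\partial a\wedge\partial b]\in M_2$. A $3$-cycle $k$ of $Q_v$ corresponds to $[\sigma_v(k)]\in M_1/M_2$.

\smallskip
{\it The homology of $Q_v$.} Choose a splitting $L_v=Z_v\oplus L'$. The quotient $\ZZ^E/\partial L_v$ is free on the components of $\Gamma\setminus\{v\}$, so $\partial$ maps $L'$ isomorphically onto a direct summand of $\partial L$. Put $R_v:=R/(\partial L_v)$. Setting $L'$ and $\partial L'$ to zero gives a quasi-isomorphism $R\otimes\Lambda L_v\to R_v\otimes\Lambda Z_v$. We tensor it over $R$ with the bounded free complex $R\otimes\Lambda^{\geq2}U_v$ and get a quasi-isomorphism
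\[
Q_v\longrightarrow(R_v\otimes\Lambda^{\geq2}U_v)\otimes\Lambda Z_v.
\]
Let $Z':=Z\cap(U_v\oplus L')$, so that $Z=Z'\oplus Z_v$. Projection to $U_v$ identifies $Z'$ with the kernel of the surjection $U_v\to\partial L/\partial L_v$. Hence the Koszul complex $R_v\otimes\Lambda U_v$ has homology $\Lambda Z'$, on which $\partial L$ acts as zero. Its truncation $R_v\otimes\Lambda^{\geq2}U_v$ has the same homology in degrees at least three. In degree two the truncation has homology
\[
Y_v:=\coker\big(R_v\otimes\Lambda^3U_v\to R_v\otimes\Lambda^2U_v\big).
\]
It follows that, as $R$-modules,
\begin{align*}
H_3(Q_v)&=(Y_v\otimes Z_v)\oplus\Lambda^3Z',\\
H_4(Q_v)&=(Y_v\otimes\Lambda^2Z_v)\oplus(\Lambda^3Z'\otimes Z_v)\oplus\Lambda^4Z'.
\end{align*}
In particular, $H_4(Q_v)$ is generated by the image of $\Lambda^4Z$ and by the elements $a\wedge z\wedge z'$ with $a\in\Lambda^2U_v$ and $z,z'\in Z_v$.

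\smallskip
{\it The $Y\times Y$-cycles.} Let $P_2\subset P_1$ be generated by the symbols $a\cdot b$. The module $H_4(Q_{vw})$ is the quotient of $R\otimes\Lambda^2U_v\otimes\Lambda^2U_w$ by the boundaries from degree five. These are exactly the relations (R1) and (R2a). So $a\wedge b\mapsto a\cdot b$ defines a surjection $\bigoplus_{v<w}H_4(Q_{vw})\to P_2$.

For one of the above generators $\eta$ of $H_4(Q_v)$, this surjection sends $\beta(\eta)$ to $\sum_{w\neq v}\eta_{vw}$. If $\eta\in\Lambda^4Z$, the sum vanishes by (\ref{eq:move}) with $\gamma\in Z$. If $\eta=a\wedge z\wedge z'$, then by (R2b) it equals $(\partial z)(a\cdot z')=0$. We obtain a surjection $M_2\to P_2$ whose composition with $\rho$ is the identity. Hence $\rho:P_2\to M_2$ is an isomorphism.

\smallskip
{\it The remaining cycles.} Define $H_3(Q_v)\to P_1/P_2$ by $a\otimes z\mapsto a\cdot z$ on the first summand and by $\theta_v$ on the second. This is a well-defined $R$-linear map by (R1), (R2b) and (\ref{eq:move}). Since $\Lambda^3Z=\Lambda^3Z'\oplus A_v$, it sends the class of every $\xi\in\Lambda^3Z$ to $\theta_v(\xi)$. By (\ref{eq:sum}), the sum of these maps descends to $M_1/M_2\to P_1/P_2$. This map reaches all generators, and its composition with $\rho$ is the identity by lemma \ref{lem:valid}. So $\rho:P_1/P_2\to M_1/M_2$ is an isomorphism as well.
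\end{proof}

We record one more consequence of the exact sequence of $(K,S)$ over $R$. The part of $H_1(S)$ of weight two is $\coker\pi$, so $H_1(C_2(\Gamma))\cong H_1(\Gamma)\oplus\coker\pi$. Ko and Park \cite[Theorem 3.16]{KP} showed that $H_1(C_2(\Gamma))\cong H_1(\Gamma)\oplus\ZZ_2$ when $\Gamma$ is a subdivision of a simple $3$-connected non-planar graph. For such graphs, therefore,
\begin{equation}\label{eq:KP}
\coker\pi\cong\ZZ_2.
\end{equation}

\subsection{Two particles on a planar graph}

\begin{prop}\label{prop:planar}
If $\Gamma$ is planar, then $W(\Gamma)$ is presented by the $O\times O$-cycles, subject to the sign rules and to the three-term relation in a $\Theta_3$ multiplied by a circuit disjoint from it.
\end{prop}
\begin{proof}
A planar graph has no quads, so these cycles generate by theorem \ref{thm:HNT}. By lemma \ref{lem:cores}, the stated relations make the product bilinear on $Z(G_1)\times Z(G_2)$ for any two disjoint subgraphs $G_1,G_2$.

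Embed $\Gamma$ in the sphere and let $z_f$ be the boundary of the face $f$. Two disjoint circuits bound disjoint closed discs. By bilinearity, their product is a combination of products $z_f\wedge z_g$, where $f$ and $g$ have disjoint closures. These products, one for each unordered pair, are linearly independent, as in \cite{BF}. Indeed, the only relation between the face boundaries is $\sum_fz_f=0$. So any relation between the $z_f\wedge z_g$ has coefficients of the form $c_g-c_f$. If these vanish for adjacent faces, then they all vanish.
\end{proof}

\subsection{Two particles on an arbitrary graph}

Non-planar graphs need further relations.

\begin{example}\label{ex:K6}
{\bf Graph $K_6$.} By (\ref{eq:KP}), the rank of $W(K_6)$ is $\binom{10}2-6\binom42=9$. The graph has no quads and ten pairs of disjoint triangles, so there is one relation. After deleting an edge, six pairs remain and the rank is $\binom92-30=6$. Hence this relation does not follow from relations in proper subgraphs.
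\end{example}

\begin{theorem}\label{thm:finite}
There is a number $N$ with the following property. For every graph, all linear relations between $O\times O$-cycles and quad cycles follow from the relations whose terms lie in a common subgraph of rank at most $N$.
\end{theorem}

By example \ref{ex:K6}, we must have $N\geq10$. The plan is to choose a bounded set of edges such that every generator misses one of them, and to handle the resulting relations by contracting one further edge. In this subsection, graphs may be disconnected and may have loops and multiple edges. The description of $W(\Gamma)$ by matrices remains valid.

Suppose that a minor $\Gamma'$ arises from a subgraph $G\subset\Gamma$ by contracting a forest. Then $Z(\Gamma')=Z(G)$, and this identification gives
\[
W(\Gamma')\subset W(G)\subset W(\Gamma).
\]
The inclusion preserves the matrix entries indexed by edges of $\Gamma'$. Let $f$ be an edge with distinct ends $u$ and $v$, and call the other edges that meet $u$ or $v$ {\it terminal}. An element $\xi\in W(\Gamma)$ lies in $W(\Gamma/f)$ if and only if $\xi(e,e')=0$ for all terminal edges $e,e'$.

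We use the labelled form of the graph minor theorem.

\begin{theorem}[\cite{RS20,RS23}]\label{thm:RS}
Consider an infinite sequence of graphs whose edges carry labels from a fixed finite set. It has an infinite subsequence in which each graph is a minor of every later one, with the edges of the minor keeping their labels.
\end{theorem}

A {\it marked graph} is a graph with distinct edges $f,d_1,\dots,d_k$, where $f$ is not a loop. For a marked graph put
\[
\mathcal R(\Gamma):=\Big\{(\xi_1,\dots,\xi_k):\ \xi_i\in W(\Gamma-d_i),\ \sum_i\xi_i=0\Big\}.
\]

\begin{lemma}\label{lem:marked}
For every $k$ there is an $N$ such that, for every marked graph, $\mathcal R(\Gamma)$ is generated by its elements that lie in $W(\Gamma/f)^k$ or in $W(G)^k$ for a subgraph $G$ of rank at most $N$.
\end{lemma}
\begin{proof}
We may discard isolated vertices, subdivide each edge other than $f$ into three, and replace $d_i$ by its middle part. Order the terminal edges. The {\it entries} of a tuple are the numbers $\xi_i(e,e')$ with $e,e'$ terminal, and we order their positions $(i,e,e')$ lexicographically. A tuple outside $W(\Gamma/f)^k$ has a first nonzero entry, which we call its leading entry.

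Suppose that the lemma fails. For each $N$, choose a marked graph $\Gamma_N$ in which the stated elements generate a proper subgroup $\mathcal R_N\subset\mathcal R(\Gamma_N)$. Choose $x_N\in\mathcal R(\Gamma_N)\setminus\mathcal R_N$ whose leading position $(i_N,e_N,e_N')$ is as late as possible. Let $c_N$ be its leading entry.

Form a graph $\Gamma_N^\circ$ by deleting $f$, $u$ and $v$ and giving each terminal edge a new leaf in place of its lost end. Label each $d_i$ by $i$. Label each terminal edge by the end it has lost and by the results ($<$, $=$ or $>$) of comparing it with $e_N$ and with $e_N'$. All other edges get one further label. Pass to a subsequence on which $i_N$ is constant and the conclusion of theorem \ref{thm:RS} holds.

Let $M<N$ belong to this subsequence. Represent the vertices of $\Gamma_M^\circ$ by trees in $\Gamma_N^\circ$ that are as small as possible. These trees contain no terminal edge, because terminal edges are pendant. They contain no $d_i$, because $d_i$ is the only edge with its label. New leaves correspond to new leaves, because the other end of a terminal edge has degree two. Restoring $u$, $v$ and $f$, we see that $\Gamma_M$ is a minor of $\Gamma_N$ with the same marked edges, and that no terminal edge is contracted.

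So $x_M$ defines an element of $\mathcal R(\Gamma_N)$, supported in a subgraph of the same rank as $\Gamma_M$. Its entries are those of $x_M$, extended by zero. The labels determine whether a position precedes the leading one. Hence this element has leading entry $c_M$ in position $(i_N,e_N,e_N')$.

The ideal of $\ZZ$ generated by the numbers $c_N$ of the subsequence is generated by finitely many of them, say $c_{M_1},\dots,c_{M_r}$. Take $N$ in the subsequence larger than all $M_j$ and than the ranks of all $\Gamma_{M_j}$. The images of the $x_{M_j}$ lie in $\mathcal R_N$, and a combination of them cancels the leading entry of $x_N$. By the choice of $x_N$, the difference lies in $\mathcal R_N$. Thus $x_N\in\mathcal R_N$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:finite}]
Take $N\geq8$ that satisfies lemma \ref{lem:marked} for all $k\leq33$. Let $\widetilde W(\Gamma)$ be the direct sum of the groups $W(G)$ over all subgraphs of rank at most $N$, modulo the identifications given by inclusions. By theorem \ref{thm:HNT}, it is generated by $O\times O$-cycles and quad cycles, and it suffices to prove that the surjection $\widetilde W(\Gamma)\to W(\Gamma)$ is injective. A subgraph of $\Gamma/f$ together with $f$ is a subgraph of $\Gamma$ of the same rank. So there is a natural map $\widetilde W(\Gamma/f)\to\widetilde W(\Gamma)$, compatible with inclusions of subgraphs.

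We use induction on the number of edges. Deleting vertices of degree at most one and suppressing vertices of degree two changes neither group. So we may assume that all vertices outside isolated loops have degree at least three. We may also assume that the rank exceeds $N$. If all edges are loops, the products of pairs of disjoint loops are linearly independent, and we are done. Otherwise choose an edge $f$ which is not a loop.

We claim that there are $k\leq33$ edges $d_i\neq f$ such that the support of every generator misses one of them. Such a support has no bridges, has at most two components, and satisfies $\sum_v(\deg v-2)\leq10$. If $\Gamma-f$ has at least three components, take one edge from each of three of them. Otherwise $\sum_v(\deg v-2)\geq12$ in $\Gamma-f$. We can then choose $m_v\geq3$ half-edges of $\Gamma-f$ at each of some vertices $v$, with $\sum(m_v-2)=11$. The edges that contain these half-edges prove the claim.

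By induction, $\widetilde W(\Gamma-d_i)=W(\Gamma-d_i)$. This gives maps $j_i:W(\Gamma-d_i)\to\widetilde W(\Gamma)$, whose images generate by the claim. So every element of the kernel of $\widetilde W(\Gamma)\to W(\Gamma)$ equals $\sum_ij_i(\xi_i)$ for some $(\xi_i)\in\mathcal R(\Gamma)$. By lemma \ref{lem:marked}, there are two kinds of tuples to consider.

If all $\xi_i$ lie in $W(G)$ with $G$ of rank at most $N$, the sum can be computed in $W(G)$ and vanishes. If all $\xi_i$ lie in $W(\Gamma/f)$, then by induction $\xi_i\in W(\Gamma/f-d_i)=\widetilde W(\Gamma/f-d_i)$. The sum can then be computed in $\widetilde W(\Gamma/f)=W(\Gamma/f)$, and it vanishes again.
\end{proof}

\begin{corollary}\label{cor:universal}
There is a finite set $\mathcal G$ of graphs with the following property. For every sufficiently subdivided connected graph $\Gamma$, the module $\bigoplus_nH_2(C_n(\Gamma))$ is presented by product cycles, $\Theta$-cycles and quad cycles, subject to the relations that hold in subgraphs homeomorphic to members of $\mathcal G$.
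\end{corollary}
\begin{proof}
In theorem \ref{thm:main}, replace each lattice of symbols by a presentation. The lattice $\Lambda^2U_v$ is presented by the stars and the four-term relations on four half-edges, by the exactness of the augmented chain complex of a simplex. For $Z_v$ we use lemma \ref{lem:cores}, and for $W(\Gamma)$ we use theorem \ref{thm:finite}. Relations (R1) and (R2) are linear in their data. So it is enough to impose them on these generators, with $t$ supported on four half-edges and $\gamma$ on two. Every relation now lives on a core of bounded rank together with boundedly many half-edges. There are finitely many such graphs up to homeomorphism.
\end{proof}

For planar graphs, proposition \ref{prop:planar} replaces theorem \ref{thm:finite} in this proof. The presentation is then fully explicit, and all its relations live on graphs of rank at most four.

\subsection{Which graphs need only product cycles?}

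Let $\Pi_n\subset H_2(C_n(\Gamma))$ be the subgroup generated by product cycles. For distinct vertices $v,w$, let $\mu(v,w)$ be the number of components of the space $\Gamma\setminus\{v,w\}$ whose closure contains both $v$ and $w$.

A {\it $k$-separation} $(G_1,G_2)$ divides the edges of a graph between two subgraphs with exactly $k$ common vertices. For a $3$-separation, let $G_i^+$ be $G_i$ with a new vertex joined to the three common vertices. We call the separation {\it doubly non-planar} if neither $G_1^+$ nor $G_2^+$ is planar.

Finally, split $\Gamma$ into blocks, and split the blocks repeatedly along $2$-separations, each time replacing the other side by an edge. This leaves edges, circuits, graphs $\Theta_p$ and simple $3$-connected graphs \cite{Tutte}. The last ones are the {\it $3$-connected components} of $\Gamma$.

\begin{theorem}\label{thm:products}
Let $\Gamma$ be a connected graph.
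\begin{enumerate}
\item[a)] For every $n\geq3$,
\[
H_2(C_n(\Gamma))/\Pi_n\cong\big(W(\Gamma)/\Pi_2\big)\oplus\ZZ^m,\qquad m=\sum_{\{v,w\}:\ \mu(v,w)\geq4}\binom{\mu(v,w)-1}3.
\]
\item[b)] We have $W(\Gamma)=\Pi_2$ if and only if no $3$-connected component of $\Gamma$ has a doubly non-planar separation.
\end{enumerate}
In particular, for $n\geq3$, product cycles generate $H_2(C_n(\Gamma))$ if and only if the condition in b) holds and $\mu(v,w)\leq3$ for all $v\neq w$.
\end{theorem}

\begin{proof}[Proof of a)]
Set all product cycles to zero in $P(\Gamma)$. Relations (R2) then say that all edges act in the same way, while (R1) and (R3) become trivial. In weight $n\geq3$ we are left with $W(\Gamma)/\Pi_2$ and with one group $T_{vw}$ for each pair of vertices. The group $T_{vw}$ is generated by alternating symbols $[p_1,\dots,p_4]$ of internally disjoint paths from $v$ to $w$. Its relations are (R4) and the two forms of (R5):
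\begin{itemize}
\item a symbol vanishes if an ear joins the interiors of two of its paths,
\item a symbol is unchanged if a proper subpath of one path is replaced by an ear.
\end{itemize}

Let $\mu=\mu(v,w)$. If two of the four paths lie in the same component of $\Gamma\setminus\{v,w\}$, the first relation applies. Otherwise the symbol depends only on the four components. To see this, let $p$ and $p'$ be paths from $v$ to $w$ through the same component. If they have a common interior point, replace a subpath of $p$ by the first stretch of $p'$ that leaves $p$ and returns to it. This is an instance of the second relation. It lengthens the common initial segment, so repeating it turns $p$ into $p'$. If $p$ and $p'$ have no common interior point, join their interiors by a shortest path in the component. This gives a third path from $v$ to $w$ that shares interior points with both.

Hence $T_{vw}$ is the group of simplicial $3$-chains of a simplex with $\mu$ vertices, modulo boundaries. It is zero for $\mu\leq3$, and free of rank $\binom{\mu-1}3$ otherwise.
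\end{proof}

For part b) we need two more results of van der Holst, Norine and Thomas. The first is \cite[Lemmas 3.3 and 3.4]{HNT}. For a $1$-separation, and for a $2$-separation of a $2$-connected graph, one has respectively
\begin{equation}\label{eq:separations}
\begin{aligned}
W(\Gamma)&=W(G_1)+W(G_2)+\Pi_2,\\
W(\Gamma)&=W(G_1\cup p_2)+W(G_2\cup p_1)+\Pi_2,
\end{aligned}
\end{equation}
where $p_i\subset G_i$ is a path between the two common vertices. For the second, call a subdivided $K_5$ or $K_{3,3}$ a Kuratowski subgraph, and call its subdivided edges arcs. By \cite[Theorem 1.5]{HNT}, $W(\Gamma)=\Pi_2$ unless there are Kuratowski subgraphs $J_1,J_2$ and a $k$-separation $(G_1,G_2)$ with $k\leq3$ such that each $G_i$ contains edges of at most three arcs of $J_i$. One direction of b) is essentially a restatement of this result.

\begin{proof}[Proof of b)]
In the second case of (\ref{eq:separations}), replace the part of a $1$-cycle in $G_2$ by the multiple of $p_2$ with the same boundary. In the first case, discard that part. This induces a retraction of $W(\Gamma)$ onto the first summand, which sends product cycles to product cycles or to zero. Together with (\ref{eq:separations}), it shows that $W=\Pi_2$ holds for $\Gamma$ if and only if it holds for both pieces. It always holds for planar pieces. So we may assume that $\Gamma$ is simple and $3$-connected.

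Suppose that $W(\Gamma)\neq\Pi_2$, and take $J_i$ and $G_i$ as above. Each side contains at least six edges, hence a vertex that is not common. So $k=3$. The part of $J_1$ in $G_1$ is either a subdivided star whose leaves are the three common vertices, or a union of paths between common vertices. If $G_2^+$ were planar, then $G_2$ could be drawn in a disc with the common vertices on the boundary, and $J_1$ would be planar in both cases. So $G_2^+$ is non-planar, and by symmetry so is $G_1^+$.

Conversely, let $(G_1,G_2)$ be doubly non-planar. Each side has a vertex that is not common, and by $3$-connectivity each common vertex has such a neighbour on both sides. We first check that (\ref{eq:KP}) applies to $G_1^+$. If a common vertex has only one neighbour in $G_1$, move the separation past that edge. This does not change $G_1^+$ up to homeomorphism. When no such move is left, $G_1^+$ is $3$-connected. Indeed, every non-common vertex of $G_1$ has three independent paths to the new vertex, so a two-vertex cut would consist of the new vertex and some $s\in G_1$. Every component of $G_1-s$ contains a common vertex, so one of them contains exactly one. By the $3$-connectivity of $\Gamma$, that component is a single vertex, and a further move is possible. The same argument applies to $G_2^+$.

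Return to the original separation. In each $G_i$, choose a subdivided star $B_i$ whose leaves are the three common vertices. Let $\tau$ orient the graph $B_1\cup B_2$, which is a $\Theta_3$. Then $\pi(\tau)=a_1+a_2$, where $a_i$ is a star at the centre of $B_i$. By (\ref{eq:KP}), there are
\[
\xi_1\in\Lambda^2Z(G_1\cup B_2),\quad \xi_2\in\Lambda^2Z(G_2\cup B_1)\quad\text{with}\quad\pi(\xi_1)=2a_2,\quad\pi(\xi_2)=2a_1.
\]
Hence $\xi:=\xi_1+\xi_2-2\tau$ lies in $W(\Gamma)$.

Assign to each $1$-cycle the boundary of its part in $G_1$. This maps $Z$ onto a lattice of rank two, so it induces $\omega:\Lambda^2Z\to\ZZ$, normalised by $\omega(\tau)=1$. For a cycle of $G_1\cup B_2$, this boundary can be read off from the component at the centre of $B_2$. Therefore $\omega(\xi_1)=2$. Likewise $\omega(\xi_2)=2$, and so $\omega(\xi)=2$. On the other hand, a circuit with nonzero image passes through two of the three common vertices. Two disjoint circuits cannot both do so. Thus $\omega$ vanishes on $\Pi_2$, and $\xi\notin\Pi_2$.
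\end{proof}

\begin{example}\label{ex:cubic}
{\bf Graphs with at most one vertex of degree greater than three.} For these graphs $m=0$. So the conclusion of the theorem in \cite[Section 5.7]{MS} holds exactly when the condition in b) does, and in particular for planar graphs. This condition cannot be omitted. Take two copies of $K_{2,3}$ and join their vertices of degree two by three disjoint edges. The result is a cubic $3$-connected quad with ten vertices, and it has a doubly non-planar separation. As a direct check, $W$ has rank at least $\binom62-10=5$. Two disjoint circuits must lie in different copies of $K_{2,3}$, so $\Pi_2$ has rank four.
\end{example}

\section{Summary}

We have studied the relations in the second homology of graph configuration spaces, for arbitrary graphs and any number of particles. The conclusions are as follows.
\begin{itemize}
\item All relations beyond the two-particle ones follow from linearity and (R1)--(R5). For planar graphs, this gives an explicit universal presentation supported on graphs of rank at most four.
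\item A finite universal presentation exists on the class of all graphs.
\item Product cycles fail to generate for exactly two reasons: a pair of vertices joined through at least four different components of their complement, or a $3$-connected component with a doubly non-planar separation. In particular, they generate for all simple $4$-connected graphs and all simple $3$-connected planar graphs, whatever the degrees of the vertices.
\end{itemize}
What remains open in degree two is to list the two-particle relations of non-planar graphs. Our proof of theorem \ref{thm:finite} gives no upper bound on $N$, and example \ref{ex:K6} shows that $N\geq10$.

\end{document}
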